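\documentclass[11pt]{article}

\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Random Greedy Maximal Independent Set\\ is Parallel by a Counting Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The greedy algorithm for maximal independent set (MIS) can be run in parallel by accepting, in each step, every remaining vertex that precedes all of its remaining neighbors. Blelloch, Fineman and Shun proved that on a graph with $n$ vertices and maximum degree $\Delta$, a random vertex ordering leads to $O(\log\Delta\log n)$ steps with high probability. Their proof tracks how degrees fall as the algorithm runs. Fischer and Noever later obtained the tight bound $O(\log n)$ by a considerably longer argument.

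We prove the first theorem with one injection on permutations, and never estimate a degree in the remaining graph. The vertices of a path that outlives a prefix of the ordering can be shuffled into that prefix in many ways, and every such shuffle can be undone. We also give a short, independent proof of the $O(\log n)$ bound, using one potential function. Both proofs are self-contained, and both apply to greedy maximal matching.
\end{abstract}

\centerline{{\bf Keywords}: Parallel algorithms, random greedy, maximal independent set, maximal matching}

\section{Introduction}

A \defn{maximal independent set} (MIS) of a graph is a set of pairwise nonadjacent vertices to which no further vertex can be added. The greedy way to find one is to scan the vertices in some order and accept each vertex that has no accepted neighbor. Many of these decisions can be made at once, since a vertex that precedes all of its remaining neighbors is certain to be accepted. The number of parallel steps that this rule needs is called the \defn{dependence length}. For a worst-case ordering it can be linear, and computing the greedy MIS is P-complete~\cite{Cook85}. If a fresh random ordering is drawn in every step, the rule becomes Luby's algorithm~\cite{Luby86}. Keeping one random ordering throughout preserves the sequential answer, but makes the steps depend on each other.

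Blelloch, Fineman and Shun~\cite[Theorem~3.5]{BFS12} (BFS) showed that for every graph a random ordering has dependence length $O(\log\Delta\log n)$ with high probability. In this paper we give a simpler proof of their theorem, with explicit constants (Theorem~\ref{thm:main}). It rests on one inequality. Fix $L+1$ positions beyond the first $t$. The probability that they hold a path whose vertices all outlive the first $t$ greedy decisions is at most $1/\binom{t+L}{L}$, whatever the graph. The proof moves $L$ vertices of the path to arbitrary places among the first $t$ and then finds them again.

BFS build on the analyses of random graphs by Coppersmith, Raghavan and Tompa~\cite{CRT89} and by Calkin and Frieze~\cite{CF90}. They cut the ordering into blocks of geometrically growing size. One lemma shows that processing a prefix lowers the maximum degree. A second lemma, applied conditionally on the prefix, shows that a block of a low-degree graph has no long increasing path, and the block sizes are tuned so that the two lemmas fit together. We keep the blocks and the increasing paths. The injection replaces the degree lemma, the conditioning and the tuning, and an elementary path count is needed only for the first block. The idea of counting permutations by moving the vertices of a path to earlier positions goes back to Yoshida, Yamamoto and Ito~\cite{YYI09}, who used it to bound the query complexity of greedy MIS. What we add is the freedom to interleave the path with a whole prefix, which gives the binomial coefficient.

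Fischer and Noever~\cite{FN18} (FN) improved the bound to $O(\log n)$, which is optimal~\cite{CFK92,FN18}. They assign each vertex of a path its own set of earlier positions, and expose these sets in a carefully chosen order. The resulting estimate only just cancels the union bound, so a further case analysis of two consecutive edges is needed to gain a factor $1-\varepsilon$. The recent bound of Mitrovi\'c and Sheu~\cite{MS26} on query depth follows the same plan. We prove the FN theorem without any of this (Theorem~\ref{thm:tight}). From FN we take the notion of a dependency path, and the insight that nonadjacencies along such a path are a source of slack. From Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM24,DMM26} we take the idea of a potential that counts paths which may yet materialize. Their potential looks one edge ahead and bounds the total number of paths. Ours looks arbitrarily far ahead, with weights that depend on time, and this lets it bound their length.

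A \defn{maximal matching} (MM) is an MIS of the line graph, so both theorems carry over to greedy matching. We record this in Section~\ref{sec:mm}. A reader who wants only the BFS theorem can stop at the end of Section~\ref{sec:mis}.

\section{Notation and Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. We assume $\Delta\ge2$, since otherwise one parallel step suffices. An ordering $\pi$ places the vertices in positions $1,\dots,n$, and a random ordering is always uniform. The length of a path is its number of edges. A path is \defn{increasing} if the positions of its vertices increase along it. A bound holds \defn{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, where the constant $c$ is arbitrary and may affect the constant in the bound.

We write $I$ for the set accepted by the sequential greedy scan of $\pi$. Thus a vertex is in $I$ exactly when it has no earlier neighbor in $I$. A vertex is \defn{live after $t$} if it is not among the first $t$ vertices and is not adjacent to a member of $I$ among them. This property depends only on the first $t$ entries of $\pi$.

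\section{Maximal independent set}\label{sec:mis}

Algorithm~\ref{alg:par} is the parallel form of the greedy scan. Each pass through its loop is a \defn{step}, and the dependence length is the number of steps. A vertex \defn{survives step $s$} if it is still in $R$ after $s$ steps. In particular every vertex survives step $0$.

\begin{algorithm}[h]
\caption{Greedy MIS in parallel steps}\label{alg:par}
\begin{algorithmic}[1]
\State $R\gets V$
\While{$R\neq\emptyset$}
\State $W\gets\{v\in R: v \text{ precedes all of its neighbors in } R\}$
\State add $W$ to the output, and delete $W$ and its neighbors from $R$
\EndWhile
\end{algorithmic}
\end{algorithm}

The output is $I$. Indeed, suppose that only members of $I$ have been added so far, and let $v\in W$. Each earlier neighbor of $v$ has been deleted, and was not added because $v$ remains. It is therefore adjacent to an added vertex, and so lies outside $I$. Hence $v\in I$. Moreover, as $I$ is independent, a member of $I$ can leave $R$ only by being added.

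We use one more property, which is immediate from the definition of $W$:
\begin{equation}\label{eq:wait}
\text{a vertex that survives step $s\ge1$ has an earlier neighbor that survives step $s-1$.}
\end{equation}

\subsubsection*{From steps to paths}

The \defn{block} $(t,t']$ consists of the vertices in positions $t+1,\dots,t'$. A \defn{live path} of this block is an increasing path inside it whose vertices are all live after $t$.

\begin{lemma}\label{lem:blocks}
Let $0=t_0<t_1<\dots<t_B=n$ and $L\ge1$. If no block $(t_j,t_{j+1}]$ has a live path of length $L$, then the dependence length is at most $BL$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that the first $t_j$ vertices are gone after $jL$ steps. Suppose this holds for $j$. The members of $I$ among these vertices have then been added and their neighbors deleted, so every survivor of step $jL$ is live after $t_j$. If a vertex of $(t_j,t_{j+1}]$ survived step $jL+L$, then $L$ applications of \eqref{eq:wait} would give an increasing path of length $L$ that ends at this vertex and consists of survivors of step $jL$. That would be a live path of the block.
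\end{proof}

\subsubsection*{Hiding a path in the prefix}

A vertex that is live after $t$ has no accepted neighbor among the first $t$ vertices. So if we plant a live neighbor of it there, the planted vertex stands out: it is the first neighbor that the scan wants to accept. This lets us recover a whole planted path, one vertex at a time.

\begin{lemma}\label{lem:inject}
Fix $t\ge1$ and positions $t<p_0<p_1<\dots<p_L\le n$. For a random ordering, the probability that the vertices $x_0,\dots,x_L$ in these positions form a path, in this order, and are all live after $t$ is at most $1/\binom{t+L}{L}$.
\end{lemma}

\begin{proof}
Call an ordering $\pi$ bad if the event occurs. Given a bad $\pi$, take out $x_1,\dots,x_L$ and interleave them, in this order, with the first $t$ vertices. There are $\binom{t+L}{L}$ interleavings, and each gives an ordering $\sigma$. We show that $\sigma$ determines both $\pi$ and the interleaving. It follows that there are at most $n!/\binom{t+L}{L}$ bad orderings.

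The vertex $x_0$ can be read from position $p_0+L$ of $\sigma$. Make it the \emph{current} vertex, and run the greedy scan on the first $t+L$ entries of $\sigma$ with one change:
\begin{quote}
whenever the scan is about to accept a neighbor of the current vertex, set that neighbor aside instead, and make it the current vertex.
\end{quote}
We claim that the scan sets aside exactly the moved vertices, and treats the unmoved ones as it does on $\pi$. Suppose this is true up to some entry. Then the current vertex is the last $x_i$ encountered (or $x_0$), and the vertices accepted so far are members of $I$ among the first $t$ vertices of $\pi$.
\begin{itemize}
\item If the next entry is a moved vertex, it is $x_{i+1}$. It has no accepted neighbor because it is live after $t$, and it is adjacent to $x_i$. So it is set aside.
\item If the next entry is unmoved, the scan is about to accept it exactly when it belongs to $I$. In that case it is not adjacent to $x_i$, because $x_i$ is live after $t$. So it is treated as on $\pi$.
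\end{itemize}
Thus the scan finds $x_1,\dots,x_L$. Their places in $\sigma$ give the interleaving, and returning them to positions $p_1,\dots,p_L$ gives $\pi$.
\end{proof}

\subsubsection*{The dependence length is $O(\log\Delta\log n)$}

All that remains is a union bound over blocks that are at most half as long as the prefix before them.

\begin{theorem}\label{thm:main}
For every integer $L\ge9$, the dependence length of a random ordering is at most $(2+\log_{4/3}\Delta)\,L$ with probability at least $1-2n2^{-L}$. In particular, it is $O(\log\Delta\log n)$ w.h.p.
\end{theorem}

\begin{proof}
Let $t_1=\lceil n/\Delta\rceil$, so that $2\le t_1\le 2n/\Delta$, and let $t_{j+1}=\min\{n,\lfloor 3t_j/2\rfloor\}$ until $n$ is reached. Since $\lfloor 3t/2\rfloor\ge 4t/3$ for integers $t\ge2$, there are at most $2+\log_{4/3}\Delta$ blocks. By Lemma~\ref{lem:blocks} it suffices to bound the probability that one of them has a live path of length $L$.

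The graph has at most $n\Delta^L$ directed paths of length $L$. Each is increasing and inside the first block with probability at most $(t_1/n)^{L+1}/(L+1)!\le (2/\Delta)^L/L!$. So the first block contributes at most $n2^L/L!\le n2^{-L}$, as $L!\ge4^L$ for $L\ge9$.

Any other block has the form $(t,t+q]$ with $q\le t/2$. By Lemma~\ref{lem:inject} it contributes at most
\[
\binom{q}{L+1}\Big/\binom{t+L}{L}\;\le\;\frac{q^{L+1}/L!}{t^L/L!}\;\le\; q\,2^{-L}.
\]
The sizes $q$ sum to at most $n$, so the total is at most $2n2^{-L}$. This is at most $n^{-c}$ once $L\ge1+(c+1)\log_2 n$.
\end{proof}

\section{Achieving the optimal bound}\label{sec:tight}

The proof above spends $O(\log n)$ steps on each block separately. To obtain $O(\log n)$ steps in all, we follow paths through the whole ordering. This section does not use Lemmas~\ref{lem:blocks} and~\ref{lem:inject}.

Following FN, a \defn{dependency path} with $k$ \defn{links} is an increasing path $(v_0,u_1,v_1,\dots,u_k,v_k)$ in which every $v_j$ belongs to $I$, and $v_{j-1}$ is the earliest neighbor of $u_j$ in $I$ for each $j\ge1$. The following observation is theirs.

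\begin{lemma}\label{lem:dep}
A vertex added in step $k+1$ or later is the last vertex of a dependency path with $k$ links.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k\ge1$, such a vertex $v$ survives step $k$, so by \eqref{eq:wait} it has an earlier neighbor $u$ that survives step $k-1$. Since $v\in I$ we have $u\notin I$, so the earliest neighbor $v'$ of $u$ in $I$ precedes $u$. As $u$ survives step $k-1$, the vertex $v'$ is added in step $k$ or later. Apply induction to $v'$ and append $u,v$.
\end{proof}

\subsubsection*{A potential for unfinished paths}

Start a clock at time $1/n$, and let each vertex \defn{arrive} after an independent exponential delay of rate $1$. The order of arrival is a random ordering. The \defn{history} at time $\tau$ is the list of vertices that have arrived, and \emph{live} now means live after this prefix.

A sequence $P=(v_0,u_1,v_1,\dots,u_k,v_k)$ is \defn{viable} if it is a dependency path for at least one ordering that begins with the history. The arrived vertices of a viable $P$ form an initial segment of it. Let $r=r(P)$ be the number of its vertices still to arrive, and define
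\[
w(P)=2^k\,\frac{\tau^r}{r!},\qquad \Phi(\tau)=\sum_{P\text{ viable}}w(P).
\]
For small $\tau$, the factor $\tau^r/r!$ is roughly the chance that the missing vertices arrive in order within the next $\tau$ units of time. A finished path with $k$ links has weight $2^k$, so it is enough to show that $\Phi$ stays polynomially bounded.

Let $P$ be viable with $r\ge1$, and let $v_i$ be the first of $v_0,\dots,v_k$ that has not arrived. The \defn{stem} of $P$ is $S=(v_0,\dots,v_i)$, and its \defn{tail} is $(v_i,u_{i+1},\dots,v_k)$. The stem is viable and has $r(S)\in\{1,2\}$. If the tail has $\ell=k-i$ links, then $r=2\ell+r(S)$. Let $H(P)$ be the set of live vertices that have a neighbor in the tail. We need three facts.
\begin{enumerate}
\item[(a)] \emph{Every vertex of the tail is live.} No $v_j$ has a neighbor in $I$, and for $j>i$ the earliest neighbor of $u_j$ in $I$ is $v_{j-1}$, which has not arrived.
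\item[(b)] \emph{The vertex $u_j$ is adjacent to none of $v_0,\dots,v_{j-2}$.} These are members of $I$ that precede $v_{j-1}$.
\item[(c)] \emph{If the next arrival is some $z\in H(P)$ other than the first missing vertex of $P$, then $P$ ceases to be viable.} If $z$ is on $P$, it arrives out of turn. Otherwise $z$, being live, joins $I$ before any tail vertex arrives. It is adjacent to some $v_j$, or to some $u_j$ with $j>i$, and either possibility contradicts the definition of a dependency path.
\end{enumerate}
By (c), a path with large $H(P)$ is destroyed quickly. The next lemma shows that there are few other paths. The factor $1/\ell!$ comes from (b), and it is what makes the final sum converge.

\begin{lemma}\label{lem:count}
Fix a history, a stem, an integer $\ell\ge0$ and a real $D>0$. At most $D^{2\ell}/\ell!$ viable sequences $P$ have this stem, a tail with $\ell$ links, and $|H(P)|\le D$.
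\end{lemma}

\begin{proof}
Fix a numbering of $V$, to be used whenever vertices are listed. List the live neighbors of $v_i$, then the live neighbors of $v_{i+1}$ not yet listed, and so on up to $v_{k-1}$. The list is contained in $H(P)$. By (a) and (b), $u_j$ appears in the batch of $v_{j-1}$. So the places of $u_{i+1},\dots,u_k$ in the list are increasing, and form an $\ell$-element subset of $\{1,\dots,\lfloor D\rfloor\}$. Record this subset. For each $j>i$, record also the rank of $v_j$ among the live neighbors of $u_j$, of which there are at most $D$.

The record determines $P$. Once $v_i,\dots,v_{j-1}$ are known, so are their batches, hence $u_j$, and hence $v_j$. There are at most $\binom{\lfloor D\rfloor}{\ell}D^\ell\le D^{2\ell}/\ell!$ records.
\end{proof}

\begin{lemma}\label{lem:drift}
There is an absolute constant $C\ge1$ such that $\E\,\Phi(\tau)\le 2(n\tau)^C$ for all $\tau\ge1/n$.
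\end{lemma}

\begin{proof}
At time $1/n$ nothing has arrived. There are at most $n^{2k+1}$ sequences with $k$ links, so $\Phi(1/n)\le\sum_{k\ge0} 2^k/(2k+1)!<2$. It therefore suffices to prove that $\frac{d}{d\tau}\E\,\Phi\le (C/\tau)\,\E\,\Phi$.

The history $h$ is a finite Markov chain in which each missing vertex is appended at rate $1$. Writing $\Phi=\Phi(h,\tau)$, we have
\[
\frac{d}{d\tau}\E\,\Phi=\E\Big[\,\partial_\tau\Phi(h,\tau)+\sum_{z\notin h}\big(\Phi(hz,\tau)-\Phi(h,\tau)\big)\Big].
\]
We bound the bracket by $(C/\tau)\Phi$ for every $h$. An arrival never makes a sequence viable, so the bracket is a sum of contributions from the sequences $P$ that are viable now. Those with $r=0$ contribute at most $0$. For $r\ge1$, the time derivative of $w(P)$ is $(r/\tau)w(P)$. The arrival of the first missing vertex of $P$ replaces $w(P)$ by at most $(r/\tau)w(P)$. The arrival of any other vertex of $H(P)$ replaces it by $0$, by (c), and the remaining arrivals do not increase it. Hence $P$ contributes at most
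\[
\Big(\frac{2r}{\tau}-|H(P)|\Big)\,w(P).
\]

We may therefore discard every $P$ with $|H(P)|>2r/\tau$. Group the others by their stem $S$ and the number $\ell$ of links in their tail. Within a group, $r$ is fixed, $2\ell+1\le r\le2\ell+2$, and $w(P)\le 2^{\ell+1}\tau^{2\ell}\,w(S)/r!$. By Lemma~\ref{lem:count} with $D=2r/\tau$, the group contributes at most
\[
\frac{(2r/\tau)^{2\ell}}{\ell!}\cdot\frac{2r}{\tau}\cdot\frac{2^{\ell+1}\tau^{2\ell}}{r!}\,w(S)
\;=\;\frac{2^{\ell+1}}{\ell!}\cdot\frac{(2r)^{2\ell+1}}{r!}\cdot\frac{w(S)}{\tau}
\;\le\;\frac{(8e^2)^{\ell+1}}{\ell!}\cdot\frac{w(S)}{\tau},
\]
where we used $(2r)^{2\ell+1}/r!\le(2r)^r/r!\le(2e)^r\le(2e)^{2\ell+2}$. Now sum over $\ell$ and over the stems. The stems are themselves viable, so their weights sum to at most $\Phi$. This gives the bound with $C=\sum_{\ell\ge0}(8e^2)^{\ell+1}/\ell!$.\footnote{This value is very large, and we have not tried to optimize it. A sequence with $\ell\le200$ contributes at most $(804/\tau)w(P)$ directly, and the terms of the series with $\ell>200$ sum to less than $1$, so $C=805$ also works.}
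\end{proof}

\subsubsection*{The dependence length is $O(\log n)$}

\begin{theorem}\label{thm:tight}
For every integer $k\ge0$, the dependence length of a random ordering exceeds $k$ with probability at most $3n^{2C}2^{-k}$. In particular, it is $O(\log n)$ w.h.p.
\end{theorem}

\begin{proof}
Every step adds a vertex, so we may assume $k<n$. Let $\tau=k+1\le n$. The probability that some vertex has not arrived by time $\tau$ is at most $ne^{-k}$. If all have arrived and the dependence length exceeds $k$, then Lemma~\ref{lem:dep} gives a finished dependency path with $k$ links, so $\Phi(\tau)\ge2^k$. By Lemma~\ref{lem:drift} and Markov's inequality, this has probability at most $2n^{2C}2^{-k}$. Adding the two probabilities proves the theorem.
\end{proof}

\section{Maximal Matching}\label{sec:mm}

Given an ordering of the edges, a step of parallel greedy matching accepts every remaining edge that precedes all remaining edges adjacent to it. It then deletes the accepted edges and the edges adjacent to them.

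\begin{corollary}
For a random ordering of the edges, parallel greedy matching takes $O(\log m)$ steps with probability at least $1-m^{-c}$, for any constant $c$.
\end{corollary}

\begin{proof}
Its steps are those of Algorithm~\ref{alg:par} on the line graph of $G$, which has $m$ vertices. Apply Theorem~\ref{thm:tight} to that graph.
\end{proof}

In the same way, Theorem~\ref{thm:main} alone gives the $O(\log^2 m)$ bound of BFS for matching.

\section{Conclusion}

The $O(\log\Delta\log n)$ bound on the dependence length of greedy MIS follows from the fact that a live path can be hidden in the prefix and recovered. The optimal $O(\log n)$ bound follows from the fact that an unfinished dependency path either is easy to destroy or has a short description. Neither argument needs to know how degrees evolve.

The constants in the first proof are small, while those in the second are not. It would be interesting to find an injection that gives $O(\log n)$ directly, with a small constant. We also do not know whether the potential can be adapted to the query paths of~\cite{MS26}, for which fact (b) is not available.

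\end{document}
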